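\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Growth Laws and Homeostasis for Structured Cell Populations With Quiescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of a nonlinear model of proliferating and quiescent cells with an arbitrary internal structure. Quiescent cells are recruited at a rate $G(N)\sim\alpha N^{-n}$, where $N$ is the population size. When they do not die, we give a necessary and sufficient condition for the exact law $N(t)\sim(n\alpha(R-1)t)^{1/n}$, where $R$ is a reproduction number. When they die slowly, we derive the von Bertalanffy--Richards growth curve. These results need no eigenvector, compactness or irreducibility: a ratio limit argument replaces the eigenproblem. If $R$ is a simple isolated eigenvalue and quiescent cells die slowly, the steady state is globally stable. For a constant rate of entry into quiescence and any death rate, we find exactly which weightings of the population give convergence for every decreasing feedback. The results apply to the model structured by age and molecular content, for which only an upper bound on the growth rate was known.
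\end{abstract}

\noindent{\bf AMS subject classification:} 35B40 - 35Q92 - 47D06 - 92D25

\medskip
\noindent{\bf Keywords:} structured populations, cell division, quiescence, polynomial growth, global stability, ratio limit theorem.

\section{Introduction}

\subsection{The Model and Earlier Work}

A healthy tissue settles at a constant size. A tumour, after an exponential phase, often follows a power law or a saturating curve \cite{Ben,Bru}. Gyllenberg and Webb \cite{GW1,GW2} proposed that the slowdown comes from a feedback on the exchanges between proliferation and quiescence. In \cite{BCP,BCRP} this mechanism is coupled to a cell cycle structured by age $a$ and molecular content $x$:
\begin{equation}\label{eq:pde}
\left\{\begin{array}{l}
\partial_tp+\partial_ap+\nabla_x\cdot(\Gamma p)+(B+d_1+L)\,p=G(N)\,q,\\[4pt]
\partial_tq+(G(N)+d)\,q=Lp,\\[4pt]
p(t,0,x)=2\iint b(a,x,y)\,p(t,a,y)\,dy\,da,\qquad N(t)=\iint(\phi^*p+\psi^*q)\,dx\,da.
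\end{array}\right.
\end{equation}
Here $p$ and $q$ are the densities of proliferating and quiescent cells, with constant death rates $d_1$ and $d$. The functions $\Gamma$, $B$ and $L$ of $(a,x)$ are the rates of synthesis, of division and of entry into quiescence. The kernel $b$ shares the content between daughters, and $\int b(a,x,y)\,dx=B(a,y)$. The usual recruitment rate is the Hill function $G(N)=(\alpha_1\theta^n+\alpha_2N^n)/(\theta^n+N^n)$.

The model was built to explain polynomial growth and homeostasis, and the theory gives only bounds for both. In \cite{BCP}, adjoint eigenvectors yield conditions for bounded and for unlimited growth, and the estimate $N(t)\le Ct^{1/n}$ when the parameters satisfy an exact relation. Doumic \cite{Do} solved the linear eigenproblem. She then showed, for constant $L$ and $d=\alpha_2=0$, that $N\to\infty$ and $N(t)\le Ct^{1/n}$ on an open range of the other parameters. Growth of order $t^{1/n}$ was observed in simulations, with $L$ non-constant.

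For a cyclin-structured variant, \cite{BCC} finds content-independent solutions and reports numerically both convergence and oscillations, and \cite{BCCD} proves the principle of linearised stability. Local stability of the positive steady state of a related model is studied in \cite{LCP}. Global results are available for unstructured versions \cite{GW1,AK}, and for other structured equations that reduce wholly or partly to ordinary differential equations \cite{Ga,Bre}. To our knowledge, neither the growth law nor the convergence of general solutions has been proved for \eqref{eq:pde}.

We prove the growth law in part \ref{sec:growth} and the convergence results in part \ref{sec:homeo}, for an arbitrary cell cycle. Part \ref{sec:appli} checks the assumptions for \eqref{eq:pde}.

\subsection{The Return Operator}

Let the cell state range over any $\sigma$-finite measure space $Z$. We write $\|\cdot\|$ for the norm of $L^1(Z)$, which is additive on nonnegative functions, and $\la\cdot,\cdot\ra$ for the duality with $L^\infty(Z)$. We study
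\begin{equation}\label{eq:main}
p'=\cA p+g\,q,\qquad q'=Lp-(g+d)\,q,
\end{equation}
\begin{equation}\label{eq:feedback}
g(t)=G(N(t)),\qquad N=\la\phi^*,p\ra+\la\psi^*,q\ra,
\end{equation}
with $d\ge0$ and data $p^0,q^0\ge0$. The operator $\cA$ contains everything that happens to a proliferating cell, including the loss $-Lp$. The following two assumptions hold throughout.

\begin{itemize}
\item[(H1)] $\cA$ generates a positive $C_0$-semigroup with $\|T(t)\|\le Me^{-\omega t}$, $\omega>0$. The function $L$ is nonnegative and bounded. The weights $\phi^*,\psi^*$ lie between two positive constants.
\item[(H2)] $G$ is positive and continuous on $[0,\infty)$, and $C^1$ with $G'<0$ on $(0,\infty)$.
\end{itemize}
The decay of $T$ says that the proliferating compartment empties when recruitment stops. Except in part \ref{sec:const}, we also assume
\begin{itemize}
\item[(H3)] $N^nG(N)\to\alpha>0$ and $-NG'(N)/G(N)\to n>0$ as $N\to\infty$.
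\end{itemize}
The Hill function with $\alpha_2=0$ satisfies (H3) with $\alpha=\alpha_1\theta^n$. We set
\[
U=\int_0^\infty T(s)\,ds=(-\cA)^{-1},\qquad K=LU,\qquad u=q+Kp,\qquad u^0=q^0+Kp^0.
\]
If cells with distribution $f$ are recruited, then $Kf$ is the distribution of their descendants (themselves included) at the first return to quiescence. Thus $K$ is a next-generation operator in the sense of \cite{DHM}. Its spectral radius is denoted by $r(K)$. We say that the datum \emph{has exponent $R$} if
\[
\lim_{k\to\infty}\|K^ku^0\|^{1/k}=R.
\]
We always suppose $u^0\neq0$, since otherwise $q\equiv0$.

\subsection{Reformulation With the Recruitment Clock}

Solutions are understood in the mild sense. For a prescribed continuous $g$ with values in $(0,G(0)]$, iterating Duhamel's formula gives the unique solution of \eqref{eq:main} as a convergent series of nonnegative terms. We use the notation
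\[
\tau(t)=\int_0^tg,\qquad m=\|p\|+\|q\|.
\]

\begin{lemma}\label{lem:basic}
The function $u$ is $C^1$ and
\begin{equation}\label{eq:u}
u'=\big(g(K-1)-d\big)q.
\end{equation}
For $s\le t$ and $\Delta=\tau(t)-\tau(s)$,
\begin{equation}\label{eq:crude}
e^{-\Delta-d(t-s)}u(s)\le u(t)\le e^{\Delta K}u(s),\qquad m(t)\le Ce^{\|K\|\Delta}m(s).
\end{equation}
If $g+d\le\omega/2$ on $[s,t]$, then
\begin{equation}\label{eq:p}
\|p(t)\|\le Me^{-\omega(t-s)}\|p(s)\|+M\|q(t)\|\int_s^te^{-\omega(t-t')/2}g(t')\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
We have $(Up)'=-p+gUq$, which gives \eqref{eq:u}. Since $0\le q\le u$, it follows that $-(g+d)u\le u'\le gKu$, hence the bounds on $u$. The other two bounds come from
\begin{equation}\label{eq:duh}
p(t)=T(t-s)p(s)+\int_s^tg(t')\,T(t-t')q(t')\,dt'.
\end{equation}
For \eqref{eq:p} we use $q(t')\le\exp\big(\int_{t'}^t(g+d)\big)q(t)$.
\end{proof}

By \eqref{eq:crude}, $N$ stays away from $0$ and $\infty$ on bounded time intervals. So \eqref{eq:main}--\eqref{eq:feedback} has a unique global solution. It satisfies
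\begin{equation}\label{eq:clock}
N(t)\le Ce^{\|K\|\tau(t)}N(0),\qquad t\le\tau(t)\big/G\big(Ce^{\|K\|\tau(t)}N(0)\big).
\end{equation}
Hence $\tau(t)\to\infty$, and a bound on $\tau(t)$ gives bounds on $t$ and $N(t)$ that do not depend on $d$.

\subsection{Some Examples}\label{sec:ex}

\noindent{\bf Case 1: an adjoint eigenvector exists.} Suppose $K^*\Psi=r(K)\Psi$ with $0\le\Psi\in L^\infty$. Every datum with $\la\Psi,u^0\ra>0$ has exponent $r(K)$, because $\la\Psi,K^ku^0\ra=r(K)^k\la\Psi,u^0\ra$.

\medskip
\noindent{\bf Case 2: no eigenvector.} Take a continuum of clones, where clone $y\in(0,1)$ divides at rate $y$, and let $L=2$. Then $\cA f=(y-2)f$, and $K$ is the multiplication by $2/(2-y)$. It has no eigenvalue. Every datum whose support reaches $y=1$ has exponent $r(K)=2$.

\medskip
\noindent{\bf Case 3: an arbitrary cell cycle.} Choose $f_k\ge0$ with $\|f_k\|=1$ and $\|K^kf_k\|\ge\|K^k\|/2$, and put $f=\sum_{k\ge1}k^{-2}f_k$. Every datum with $q^0\ge\ep f$ for some $\ep>0$ has exponent $r(K)$. So the data with exponent $r(K)$ are always dense.

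\section{The Growth Law Without Eigenelements}\label{sec:growth}

\subsection{Main Results}

\begin{theorem}\label{th:growth}
Assume {\rm(H1)--(H3)} and $d=0$, and let $R>1$. The following are equivalent:
\begin{itemize}
\item[(a)] $N(t)\sim\big(n\alpha(R-1)\,t\big)^{1/n}$ as $t\to\infty$;
\item[(b)] the datum has exponent $R$, and $N(t)\to\infty$.
\end{itemize}
If $R=r(K)$, the condition $N(t)\to\infty$ can be omitted from (b).

When (a) holds, $\|(K-R)q\|=o(\|q\|)$, and $t\|p\|/\|q\|$ stays between two positive constants for large $t$. If $L$ is constant, $t\|p\|/\|q\|\to R/(nL(R-1))$.
\end{theorem}

By Case 3, if $r(K)>1$ the power law holds for a dense set of data, whatever the cell cycle. The profile $q/\|q\|$ need not converge in $L^1$, as Case 2 shows.

For $d\ge0$ we define
\[
V_d(t)=n\alpha(R-1)\int_0^te^{-nds}\,ds.
\]
The function $V_d^{1/n}$ solves the von Bertalanffy--Richards equation $N'=\alpha(R-1)N^{1-n}-dN$.

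\begin{theorem}\label{th:richards}
Assume {\rm(H1)--(H3)}, and fix a datum with exponent $R=r(K)>1$. For all $\eta,A>0$ there is a constant $C$ such that
\begin{equation}\label{eq:richards}
|N(t)^n-V_d(t)|\le\eta V_d(t)+C
\end{equation}
for all $d\ge0$ and $t\ge0$ with $d\,t\le A$. In particular, locally uniformly in $s\ge0$,
\[
d^{1/n}N(s/d)\longrightarrow\big(\alpha(R-1)(1-e^{-ns})\big)^{1/n}\qquad\text{as }d\to0.
\]
\end{theorem}

The idea of the proof is as follows. In the clock $\tau$, recruitments form a Poisson process, and the proliferating periods become negligible as $g\to0$. So $q$ is close to a Poisson average of iterates of $K$. This averaging turns the limit of $k$-th roots into a limit of ratios.

\subsection{The Problem With a Prescribed Recruitment Rate}

In this paragraph $g$ is any continuous function with values in $(0,G(0)]$.

\begin{lemma}\label{lem:lineage}
Suppose $g+d\le\ep\le\omega/4$ on $[s,t]$. Let $\Delta=\tau(t)-\tau(s)$, $0\le\ep H\le\Delta$ and $\Lambda=2M\|L\|_\infty/\omega$. There is $\cE\ge0$ with $\|\cE\|\le(1+\Lambda)e^{\Lambda\Delta-\omega H/4}m(s)$ such that
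\begin{equation}\label{eq:sandwich}
e^{(\Delta-\ep H)K}u(s)-\cE\le e^{\Delta+d(t-s)}q(t)\le e^{\ep H}e^{\Delta K}u(s)+\cE.
\end{equation}
If also $\ep H\le1$, then
\begin{equation}\label{eq:close}
\big\|e^{\Delta+d(t-s)}q(t)-e^{\Delta K}u(s)\big\|\le C\ep H\,\|e^{\Delta K}u(s)\|+\|\cE\|.
\end{equation}
\end{lemma}

\begin{proof}
We may take $s=0$. We sort the lineages by their recruitment times $s_1<\dots<s_k$ and by the lengths $\sigma_0,\dots,\sigma_k$ of their proliferating periods. Define measures with values in the positive cone of $L^1$ by
\[
\nu_0=q^0\delta_0+LT(\sigma_0)p^0\,d\sigma_0,\qquad \nu_k=LT(\sigma_k)\cdots LT(\sigma_1)\,\nu_0(d\sigma_0)\,d\sigma_1\cdots d\sigma_k.
\]
Then $\int d\nu_k=K^ku^0$. The Duhamel series reads
\[
e^{\Delta+d\,t}q(t)=\sum_{k\ge0}\int W_k\,d\nu_k,\qquad W_k=\int_D\exp\Big(\sum_{i=0}^k\int_{s_i}^{s_i+\sigma_i}(g+d)\Big)\prod_{i=1}^kg(s_i)\,ds_i,
\]
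where $s_0=0$, $s_{k+1}=t$ and $D=\{s_i+\sigma_i\le s_{i+1},\ 0\le i\le k\}$.

Put $\Sigma=\sigma_0+\dots+\sigma_k$. The exponential lies in $[1,e^{\ep\Sigma}]$. In the variables $\tau_i=\tau(s_i)$, the set $D$ is contained in the simplex $0\le\tau_1\le\dots\le\tau_k\le\Delta$. Since $g\le\ep$, it contains the set $\{\tau_i+\ep\sigma_i\le\tau_{i+1},\ 0\le i\le k\}$. Therefore
\[
W_k\le e^{\ep\Sigma}\frac{\Delta^k}{k!},\qquad\text{and}\qquad W_k\ge\frac{(\Delta-\ep H)^k}{k!}\quad\text{if }\Sigma\le H.
\]
This gives \eqref{eq:sandwich} with $\cE=\sum_k\frac{\Delta^k}{k!}\int_{\Sigma>H}e^{\ep\Sigma}d\nu_k$. For $\Sigma>H$ we have $e^{\ep\Sigma}\le e^{-\omega H/4}e^{\omega\Sigma/2}$, and $\|\int e^{\omega\Sigma/2}d\nu_k\|\le\Lambda^k(1+\Lambda)m(0)$. This bounds $\cE$. Finally, \eqref{eq:close} follows from $\|e^{-\ep HK}-1\|\le C\ep H$.
\end{proof}

The next lemma adapts the large deviation argument behind the ratio limit theorem of Kingman and Orey for Markov chains \cite{KO}.

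\begin{lemma}\label{lem:KO}
Let $R>0$.
\begin{itemize}
\item[(i)] Let $f_j\ge0$ and $s_j\to\infty$ satisfy $s_j^{-1}\log\|e^{\lambda s_jK}f_j\|\to\lambda R$ for each $\lambda\in[\frac12,2]$. Then $\|(K-R)e^{s_jK}f_j\|=o(\|e^{s_jK}f_j\|)$.
\item[(ii)] For $f\ge0$, we have $\|K^kf\|^{1/k}\to R$ if and only if $s^{-1}\log\|e^{sK}f\|\to R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X_j$ be a random integer with $\mathbb P(X_j=k)=s_j^k\|K^kf_j\|/(k!\,\|e^{s_jK}f_j\|)$. These numbers sum to $1$ by additivity of the norm. By assumption, $s_j^{-1}\log\mathbb Ee^{yX_j}\to R(e^y-1)$ for small $|y|$. For $y>0$, Jensen's inequality gives
\[
e^{y\,\mathbb E|X_j-Rs_j|}\le\mathbb Ee^{y(X_j-Rs_j)}+\mathbb Ee^{-y(X_j-Rs_j)}.
\]
Hence $\limsup\mathbb E|X_j/s_j-R|\le R(e^y-1-y)/y$. Letting $y\to0$, we get $\mathbb E|X_j/s_j-R|\to0$. The claim follows from the identity
\[
(K-R)e^{sK}f=\sum_{k\ge0}\Big(\frac ks-R\Big)\frac{s^k}{k!}K^kf.
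\]

(ii) Put $a_k=\|K^kf\|$ and $F(s)=\sum a_ks^k/k!=\|e^{sK}f\|$. The direct implication follows by comparing series. For the converse, the bound $a_k\le k!F(s)/s^k$ at $s=k/R$ gives $\limsup a_k^{1/k}\le R$. Now take $s=(1+2\eta)k/R$. By the proof of (i), for large $k$ the indices $l\in[k,(1+4\eta)k]$ carry at least half of $F(s)$. For these indices,
\[
a_l\le a_k\|K\|^{l-k}\le a_kR^{l-k}C^{\eta k},\qquad C=\max(1,\|K\|/R)^4.
\]
So $F(s)\le2a_kR^{-k}C^{\eta k}e^{Rs}$, and $\liminf a_k^{1/k}\ge RC^{-\eta}$ for every $\eta>0$.
\end{proof}

\begin{proposition}\label{prop:ratio}
Fix a datum with exponent $R>0$ and constants $c_0,C_0>0$. Then
\[
\|(K-R)q(t)\|+\|p(t)\|=o(\|q(t)\|)\qquad\text{as }\tau(t)\to\infty,
\]
uniformly over all $(g,d,t)$ such that $d\,t\le C_0$ and $g\le C_0e^{-c_0\tau}$ on $[0,t]$.
\end{proposition}

\begin{proof}
We argue along an arbitrary sequence of such triples with $\tau=\tau(t)\to\infty$. Integrating the bound on $g$ gives $e^{c_0\tau}-1\le c_0C_0t$, so $d\le Ce^{-c_0\tau}$. Define $s$ by $\tau(s)=\sqrt\tau$, and put $\Delta=\tau-\sqrt\tau$. On $[s,t]$ we have $g+d\le\ep:=Ce^{-c_0\sqrt\tau}$. By \eqref{eq:crude},
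\[
e^{-\sqrt\tau-C_0}u^0\le u(s)\le e^{\sqrt\tau K}u^0,\qquad m(s)\le Ce^{\|K\|\sqrt\tau}.
\]
Lemma \ref{lem:KO}(ii) then gives $\Delta^{-1}\log\|e^{\lambda\Delta K}u(s)\|\to\lambda R$ for each $\lambda>0$. By Lemma \ref{lem:KO}(i), the function $h=e^{\Delta K}u(s)$ satisfies $\|(K-R)h\|=o(\|h\|)$.

Apply \eqref{eq:close} with $H=\tau^2$. Both $\ep H$ and $\|\cE\|$ tend to $0$, so $e^{\Delta+d(t-s)}q(t)=h+o(\|h\|)$. This proves the estimate on $(K-R)q$, and shows that $\|q(t)\|=e^{(R-1+o(1))\tau}$. Since $t-s\ge\Delta/\ep$, the estimate on $p$ follows from \eqref{eq:p}.
\end{proof}

To use this proposition we need the population to grow exponentially in $\tau$. The next lemma gives this even when $g$ is not small.

\begin{lemma}\label{lem:escape}
If the datum has exponent $R=r(K)>1$, then $\|u(t)\|\ge ce^{c\tau(t)-d\,t}$, with $c>0$ independent of $g$, $d$ and $t$.
\end{lemma}

\begin{proof}
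The death rate multiplies each term of the Duhamel series by at least $e^{-d\,t}$, so we may take $d=0$. Write $(p,q)=\sum_k(p_k,q_k)$, where $k$ counts the recruitments along the lineage:
\[
p_k'=\cA p_k+gq_{k-1},\qquad q_k'=Lp_k-gq_k,\qquad q_{-1}=0.
\]
The whole datum belongs to $k=0$. The functions $u_k=q_k+Kp_k$ satisfy $u_k'=g(Kq_{k-1}-q_k)$. By telescoping,
\begin{equation}\label{eq:gen}
K^lu^0=\sum_{k=0}^lK^{l-k}u_k(t)+\int_0^tgq_l.
\end{equation}
Put $\tau=\tau(t)$ and $\Phi(\lambda)=\sum_k\lambda^k\|u_k(t)\|$. We bound $\Phi(1)=\|u(t)\|$ from below by interpolation.

Take $l=\lceil A\tau\rceil$ with $A\log R>\|K\|$. By \eqref{eq:crude}, the integral in \eqref{eq:gen} has norm at most $\tau e^{\|K\|\tau}\|u^0\|$. For large $\tau$ this is less than $\frac12\|K^lu^0\|$. Since $R=r(K)$, we have $\|K^j\|\le R^je^{o(l)}$ uniformly for $0\le j\le l$. So \eqref{eq:gen} yields $\Phi(1/R)\ge e^{-o(\tau)}$, uniformly in $g$.

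Next fix a small $\lambda\in(0,1/R)$, and put $(\hat p,\hat q)=\sum\lambda^k(p_k,q_k)$ and $W=\|\hat q\|+(1+\|L\|_\infty)\|U\hat p\|$. Since $(U\hat p)'=-\hat p+\lambda gU\hat q$, for $\lambda$ small enough we have
\[
W'\le-\|\hat p\|-\tfrac12g\|\hat q\|\le-cgW.
\]
Hence $\Phi(\lambda)\le W\le Ce^{-c\tau}$. Choose $\beta\in(0,1)$ with $\lambda^\beta=1/R$. H\"older's inequality $\Phi(1/R)\le\Phi(\lambda)^\beta\Phi(1)^{1-\beta}$ gives the result for large $\tau$. For bounded $\tau$ it follows from \eqref{eq:crude}.
\end{proof}

\subsection{Proofs of the Main Theorems}

We return to $g=G(N)$ and fix $R>1$. We call a state \emph{$\delta$-balanced} if
\[
\|(K-R)q\|+\|p\|\le\delta\|q\|\qquad\text{and}\qquad N\ge1/\delta.
\]

\begin{lemma}\label{lem:ode}
For every $\eta>0$ there is $\delta>0$, independent of $d$, such that any solution which is $\delta$-balanced on $[t_1,t]$ satisfies
\[
|N(t)^n-V_d(t-t_1)|\le\eta V_d(t-t_1)+2N(t_1)^ne^{-nd(t-t_1)/2}.
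\]
\end{lemma}

\begin{proof}
Let $Y=\la\psi^*,u\ra$. As $\delta\to0$, we have $Y=(1+o(1))N$ and $gY^n=\alpha+o(1)$. By \eqref{eq:u},
\[
(Y^n)'=(1+o(1))\,n\alpha(R-1)-(1+o(1))\,ndY^n.
\]
We integrate the two corresponding linear inequalities. It remains to note that replacing $d$ by $\lambda d$ multiplies $V_d$ by a factor between $1$ and $1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:richards}]
While $d\,t\le A$, Lemma \ref{lem:escape} gives $N\ge ce^{c\tau}$. Hence $g\le C_0e^{-c_0\tau}$, with constants independent of $d$. By Proposition \ref{prop:ratio}, the solution is $\delta$-balanced whenever $\tau(t)\ge\tau_\delta$ and $d\,t\le A$, with $\tau_\delta$ independent of $d$. Let $\tau(t_1)=\tau_\delta$. By \eqref{eq:clock}, $t_1$ and $\sup_{[0,t_1]}N$ are bounded independently of $d$. For $t\ge t_1$ we conclude by Lemma \ref{lem:ode}, since $0\le V_d(t)-V_d(t-t_1)\le n\alpha(R-1)t_1$.
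\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Both (a) and (b) imply $N\to\infty$. So $g\to0$, and $\|p\|=o(\|q\|)$ by \eqref{eq:p}. Given a small $\ep$, choose $s$ with $g\le\ep$ on $[s,\infty)$. We apply \eqref{eq:sandwich} with $H=A\Delta$ and $A=4\Lambda/\omega$, and compare $u(s)$ with $u^0$ by \eqref{eq:crude}. With constants depending on $s$, this gives
\[
c\|e^{(1-A\ep)\Delta K}u^0\|-C\le e^\Delta\|q(t)\|\le Ce^{A\ep\Delta}\|e^{\Delta K}u^0\|+C.
\]
Since $\ep$ is arbitrary, Lemma \ref{lem:KO}(ii) shows that
\begin{equation}\label{eq:log}
\text{the datum has exponent }R\quad\Longleftrightarrow\quad\log N(t)\sim(R-1)\tau(t).
\end{equation}
Under (a) we have $g\sim1/(n(R-1)t)$, so $\log N\sim(R-1)\tau$ and (b) holds. Under (b), \eqref{eq:log} gives $g\le C_0e^{-c_0\tau}$. Proposition \ref{prop:ratio} and Lemma \ref{lem:ode} then give (a) and $\|(K-R)q\|=o(\|q\|)$. If the exponent is $r(K)$, Lemma \ref{lem:escape} gives $N\to\infty$.

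For the last statements we use \eqref{eq:duh} with $s=t-\sqrt t$. Its first term is $O(t^{1/n}e^{-\omega\sqrt t})$. Uniformly for $t'\in[s,t]$ we have $g(t')\sim g(t)$. We also have $q(t')=q(t)+o(\|q(t)\|)$, because $\|u'\|\le Cg\|u\|$ and $\|u-q\|=o(\|u\|)$. Therefore
\[
p=gUq+o(g\|q\|).
\]
Now $\|Kq\|/\|L\|_\infty\le\|Uq\|\le\|U\|\|q\|$, with equality on the left for constant $L$, and $\|Kq\|\sim R\|q\|$. This ends the proof.
\end{proof}

\section{Homeostasis}\label{sec:homeo}

A steady state requires an eigenvector of $K$. In this part we assume
\begin{itemize}
\item[(H4)] $R=r(K)>1$ is an isolated and algebraically simple eigenvalue of $K$.
\end{itemize}
The spectral projection is positive, so it has the form $f\mapsto\la\Psi,f\ra Q$ with $Q\ge0$, $\Psi\ge0$ and $\la\Psi,Q\ra=1$. The operator $K-R$ is invertible on $\ker\Psi$. The rest of the spectrum is a compact subset of $\{\operatorname{Re}\lambda<R\}$. So for some $\gamma>0$,
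\begin{equation}\label{eq:gap}
\|e^{s(K-R)}f-\la\Psi,f\ra Q\|\le Ce^{-\gamma s}\|f\|.
\end{equation}
Put $G_*=d/(R-1)$. If $G(\infty)<G_*<G(0)$, define $N_*$ by $G(N_*)=G_*$. The multiple $(p_*,q_*)$ of $(G_*UQ,Q)$ for which $N=N_*$ is a steady state.

As in \cite{BCP,Do}, we weight the population by the adjoint eigenvector:
\begin{equation}\label{eq:S}
S=\la\Psi,u\ra\le CN,\qquad S'=(R-1)(g-G_*)\la\Psi,q\ra.
\end{equation}
We call the datum \emph{viable} if $S(0)>0$. Then $S(t)>0$ for all $t$. We do not assume that $\Psi$ is bounded below, since this may fail in \eqref{eq:pde} when division stops at $x=0$. So $S$ does not control $N$ a priori.

\subsection{Long-Lived Quiescent Cells}

\begin{theorem}\label{th:homeo}
Assume {\rm(H1)--(H4)}. There are $d_0,\kappa>0$ such that, for $0<d<d_0$, the steady state $(p_*,q_*)$ is Lyapunov stable and every solution with a viable datum satisfies
\[
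\|p(t)-p_*\|+\|q(t)-q_*\|=O(e^{-\kappa d\,t}).
\]
Moreover, given a viable datum and $\eta>0$, estimate \eqref{eq:richards} holds for all $t\ge0$ and all small enough $d$, with $C$ independent of $d$.
\end{theorem}

The threshold $d_0$ does not depend on the datum. We first show that every viable solution reaches a state where $S$ does control $N$. We then show that this control is never lost, and we end with a contraction estimate. Note that $N_*\to\infty$ as $d\to0$.

\begin{lemma}\label{lem:enter}
There is $A_0$ such that, for all small $d>0$, every viable solution reaches a state with $N\ge N_*/2$, $\|p\|\le\|q\|$ and $\|u\|\le A_0S$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\limsup N\ge N_*$.} Otherwise $N$ is bounded, and $S'\ge c\la\Psi,q\ra$ for large $t$. So $S$ has a positive limit and $\la\Psi,q\ra$ is integrable. Since $0\le KT(\sigma)\le K$, formula \eqref{eq:duh} gives, for every $H$,
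\[
\la\Psi,Kp(t)\ra\le Ce^{-\omega H}+RG(0)\int_{t-H}^t\la\Psi,q\ra.
\]
Thus $\la\Psi,Kp\ra\to0$ and $\la\Psi,q\ra\to\lim S>0$, which contradicts integrability.

\emph{Step 2: a large population is mostly quiescent.} Let $d\le\ep\le\omega/4$. Since $G(\infty)=0$, there is $C_\ep$ with $g\|q\|\le\ep(\|q\|+C_\ep)$. So the logarithmic derivative of $\|q\|+C_\ep$ is at least $-2\ep$, and \eqref{eq:duh} gives
\[
\|p(t)\|\le Me^{-\omega t}\|p^0\|+\frac{2M\ep}{\omega}\big(\|q(t)\|+C_\ep\big).
\]
From now on we consider only times at which the first term is at most $1$. At such times $\|p\|/\|q\|\to0$ as $N\to\infty$ and $d\to0$, uniformly over all solutions. Below, $o(1)$ refers to $d\to0$ and is uniform in the same sense.

\emph{Step 3: a time of nearly maximal reproduction.} Let $Y=\la\psi^*,u\ra$. By Steps 1 and 2, $\limsup Y>(1-\eta)N_*$ for some positive $\eta=o(1)$. So there are arbitrarily large times $t_1$ with
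\[
Y(t_1)\ge(1-\eta)N_*,\qquad Y'(t_1)\ge-\eta d\,Y(t_1).
\]
Indeed, otherwise $Y$ would fall below $(1-\eta)N_*$ and stay there. At $t_1$ we have $\|p\|=o(\|q\|)$ and $N\ge(1-o(1))N_*$, hence $g\le(1+o(1))G_*$ by (H3). Inserting this in \eqref{eq:u}, we find
\begin{equation}\label{eq:nearmax}
\la\psi^*,Kq(t_1)\ra\ge(R-o(1))\la\psi^*,q(t_1)\ra.
\end{equation}

\emph{Step 4: comparison of $S$ and $\|u\|$.} Fix $s\ge1$, put $\Delta=s^2$, and define $t_0$ by $\tau(t_1)-\tau(t_0)=\Delta$. We take $t_1$ so large that Step 2 applies at $t_0$. By \eqref{eq:crude}, $N\ge ce^{-\|K\|\Delta}N_*$ on $[t_0,t_1]$. So $g+d\le\ep=o(1)$ there, and $m(t_0)\le2\|u(t_0)\|$. By \eqref{eq:close} with $H=\ep^{-1/2}$, a positive multiple of $q(t_1)$ equals $h+o(\|h\|)$, where $h=e^{\Delta K}u(t_0)$.

Let $F(\lambda)=\la\psi^*,e^{\lambda K}u(t_0)\ra$. By \eqref{eq:nearmax}, $F'(\Delta)\ge(R-o(1))F(\Delta)$. The power series $F$ has nonnegative coefficients, so $\log F$ is a convex function of $\log\lambda$. For small $d$ this gives
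\[
\log\frac{F(\Delta+s)}{F(\Delta)}\ge(R-o(1))\,\Delta\log\Big(1+\frac s\Delta\Big)\ge R(s-1).
\]
We have $F(\Delta)\ge c\|h\|$, and \eqref{eq:gap} gives $F(\Delta+s)\le Ce^{Rs}(\la\Psi,h\ra+e^{-\gamma s}\|h\|)$, with $c$ and $C$ independent of $s$. Fixing $s$ large enough, we get $\la\Psi,h\ra\ge c'\|h\|$. Therefore $\|u(t_1)\|\le A_0S(t_1)$ with $A_0=2/c'$.
\end{proof}

We now use the variables $w=u/S$, $z=p/S$ and $\zeta=\la\Psi,Kz\ra\in[0,1]$, and we put $\rho=(R-1)g-d$. By \eqref{eq:u} and \eqref{eq:S},
\begin{equation}\label{eq:w}
S'=\rho(1-\zeta)S,\qquad w'=g(K-R)w-g(K-R)Kz+\rho(\zeta w-Kz).
\end{equation}
Each term in the equation for $w$ belongs to $\ker\Psi$.

\begin{lemma}\label{lem:trap}
For all $A_0,\delta>0$ there are $\bar N,\bar d,\bar\Delta>0$ with the following property. Suppose $0<d\le\bar d$, and that at some time $t_1$ we have $N\ge\bar N$, $\|p\|\le\|q\|$ and $\|u\|\le A_0S$. Then, whenever $\tau(t)\ge\tau(t_1)+\bar\Delta$, the solution is $\delta$-balanced and $\|w-Q\|\le\delta$.
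\end{lemma}

\begin{proof}
Take $t_1=0$, and let $\ep$ be small, with $\ep\le\omega/2$ and $\gamma\ep\le\omega/4$. Consider an interval $[0,t]$ on which $g+d\le\ep$. By \eqref{eq:p}, the ratio $\vartheta=\|p\|/\|q\|$ satisfies
\begin{equation}\label{eq:theta}
\vartheta(t)\le Me^{-\omega t/2}+M\int_0^te^{-\omega(t-t')/2}g(t')\,dt'\le Me^{-\omega t/2}+C\ep.
\end{equation}
The first inequality and Fubini's theorem give
\[
\int_0^te^{-\gamma(\tau(t)-\tau(s))}\vartheta(s)\,ds\le\frac{4M}\omega\Big(1+\frac1\gamma\Big).
\]
Since $\|z\|\le\vartheta\|w\|$ and $\|w\|\ge1/\|\Psi\|_\infty$, the last two terms of \eqref{eq:w} have norm at most $C\ep\vartheta\|w\|^2$. Duhamel's formula and \eqref{eq:gap} yield
\begin{equation}\label{eq:wQ}
\|w(t)-Q\|\le CA_0e^{-\gamma\tau(t)}+C\ep\sup_{[0,t]}\|w\|^2.
\end{equation}
For $\ep$ small, a continuity argument bounds $\|w\|$ in terms of $A_0$ alone. So $N\le A_1S$ on $[0,t]$, with $A_1$ depending only on $A_0$.

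By \eqref{eq:S}, $S$ can decrease only when $N>N_*$. Hence $CN\ge S\ge\min(\bar N,N_*)/A_1$ on $[0,t]$. For $\bar N$ large and $\bar d$ small, this improves $g+d\le\ep$ to $g+d\le\ep/2$. The estimates therefore hold for all $t\ge0$. Since $t\ge\tau(t)/\ep$, the lemma follows from \eqref{eq:theta} and \eqref{eq:wQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:homeo}]
Put $\xi=g/G_*-1$, so that $\rho=d\,\xi$, and consider the open set of states
\[
\mathcal O=\{\|w-Q\|+\|z\|+|\xi|<\eta\}.
\]
Given $\eta>0$, this set contains the steady state for small $d$. Since $V_d(\infty)=\alpha/G_*$, Lemmas \ref{lem:enter}, \ref{lem:trap} and \ref{lem:ode} show that, for small $d$, every viable solution eventually stays in $\mathcal O$.

Let $\tilde w=w-w_*$, $\tilde z=z-z_*$ and $\chi=\log(S/S_*)$, where the stars denote steady values. As $w_*-Kz_*$ is a multiple of $Q$, we have
\begin{align*}
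\tilde z'&=\cA\tilde z+G_*(\tilde w-K\tilde z)+\xi\big(G_*(w-Kz)-d(1-\zeta)z\big),\\
\tilde w'&=g(K-R)\tilde w-g(K-R)K\tilde z+d\,\xi\,(\zeta w-Kz),\\
\chi'&=d(1-\zeta)\,\xi.
\end{align*}
For small $\eta$ and $d$, we have $g\in[G_*/2,2G_*]$ and $\zeta\le1/2$ in $\mathcal O$. By (H3) we also have $\xi=-\beta(t)\log(N/N_*)$ with $\beta(t)\in[n/2,2n]$. The ratio $N/S=\la\phi^*,z\ra+\la\psi^*,w-Kz\ra$ is bounded below in $\mathcal O$, so
\[
\xi=-\beta(t)\big(\chi+O(\|\tilde w\|+\|\tilde z\|)\big).
\]
The three equations are thus damped at rates at least $\omega$, $\gamma G_*/2$ and $nd/4$.

Take $\kappa=\min\big(n/8,\gamma/(4(R-1))\big)$ and $\kappa d\le\omega/2$. Suppose the solution lies in $\mathcal O$ on $[t_2,t]$. Put $[f]=\sup_{t_2\le s\le t}e^{\kappa d(s-t_2)}\|f(s)\|$, and let $I$ be the value of $\|\tilde z\|+\|\tilde w\|+|\chi|$ at $t_2$. Duhamel's formula gives
\begin{align*}
[\tilde z]&\le CI+Cd\,([\tilde w]+[\tilde z]+[\xi]),\\
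[\tilde w]&\le CI+C[\tilde z]+C\eta[\xi],\\
[\chi]+[\xi]&\le CI+C([\tilde w]+[\tilde z]),
\end{align*}
with $C$ independent of $t$ and of small $\eta$ and $d$. Hence $[\tilde w]+[\tilde z]\le CI+C(d+\eta)([\tilde w]+[\tilde z])$. We fix $\eta$ small, then $d_0$ small, and obtain
\[
[\tilde z]+[\tilde w]+[\chi]+[\xi]\le CI.
\]
This proves the exponential convergence. It also shows that a solution starting close enough to the steady state never leaves $\mathcal O$ and remains close, which is stability.

Finally, fix a viable datum. It has exponent $R$ by Case 1 of part \ref{sec:ex}. For $d=0$, Theorem \ref{th:growth} and the invertibility of $K-R$ on $\ker\Psi$ give $w\to Q$. So the hypotheses of Lemma \ref{lem:trap}, with $A_0=2\|Q\|$, hold strictly at some time $t_1$. By continuity in $d$, they hold at $t_1$ for all small $d$. By \eqref{eq:clock}, the time at which $\tau$ reaches $\tau(t_1)+\bar\Delta$ and the values of $N$ until then are bounded independently of $d$. After that time, Lemma \ref{lem:ode} gives \eqref{eq:richards}.
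\end{proof}

\subsection{Constant Rate of Entry Into Quiescence}\label{sec:const}

For constant $L$, which is the case analysed in \cite{Do}, no smallness is needed. We do not use (H3), so $\alpha_2>0$ is allowed. Put $\beta_p=\la\phi^*,Q\ra$ and $\beta_q=\la\psi^*,Q\ra$.

\begin{theorem}\label{th:const}
Assume {\rm(H1)} and {\rm(H4)}, with $L$ constant, and let $d>0$.
\begin{itemize}
\item[(i)] Let $\beta_p\ge\beta_q$. For every $G$ satisfying {\rm(H2)} and $G(\infty)<G_*<G(0)$, every viable solution converges to $(p_*,q_*)$. This holds in particular when $N$ is the total number of cells.
\item[(ii)] Let $\beta_p<\beta_q$. For $G(N)=2G_*/(1+N^n)$ with $n$ large, there is a non-constant viable periodic solution.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\mu=L/R$ and $T_0(t)=e^{\mu t}T(t)$. Since $K=L(-\cA)^{-1}$, the number $0$ is the largest real spectral value of $\cA+\mu$. It is a simple pole of the resolvent, with residue $P=\la\Psi,\cdot\ra Q$. The functions $x_1=\la\Psi,p\ra$ and $x_2=\la\Psi,q\ra$ solve
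\begin{equation}\label{eq:planar}
x_1'=-\mu x_1+gx_2,\qquad x_2'=Lx_1-(g+d)x_2.
\end{equation}
After a shift in time, both are positive at $t=0$. The main task is to show that $N$ is asymptotically a function of $(x_1,x_2)$.

\emph{Step 1: $T_0$ is bounded.} For a positive semigroup on $L^1$, the growth bound equals the spectral bound, and the latter belongs to the spectrum when it is finite \cite[Section VI.1]{EN}. So $T_0$ has growth bound $0$. As in the proof of the Wiener--Ikehara theorem, take a Fej\'er kernel $\Theta\ge0$ with $\Theta\ge1$ on $[0,1]$ and $\hat\Theta$ supported in a small neighbourhood of $0$. For small $\ep>0$,
\[
\int_0^\infty\Theta(t-s)e^{-\ep s}(T_0(s)-P)f\,ds=\frac1{2\pi}\int\hat\Theta(y)e^{iyt}\Big[(\ep+iy-\cA-\mu)^{-1}-\frac P{\ep+iy}\Big]f\,dy.
\]
The bracket is bounded uniformly in $\ep$ on the support of $\hat\Theta$. For $f\ge0$, additivity of the norm gives $\int_{t-1}^t\|T_0(s)f\|\,ds\le C\|f\|$ for all $t\ge1$. The semigroup property then bounds $T_0(t)$.

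\emph{Step 2: bounds on the solution.} Since $L$ and $g$ are scalars, each lineage in the Duhamel series acts as a scalar times $T_0(\Sigma)$, where $\Sigma$ is its total proliferating time. With $(f_1,f_2)=(p,q)$, this gives
\[
f_i(t)=\sum_{j=1}^2\int T_0(\Sigma)f_j(0)\,\Pi_{ij}^t(d\Sigma).
\]
The $\Pi^t_{ij}$ are positive measures whose masses form the fundamental matrix of \eqref{eq:planar}. These masses are at most $x_i(t)/x_j(0)$. By Step 1, $N$ is therefore comparable to $S=Rx_1+x_2$, with constants depending on the datum.

Since $S'$ has the sign of $N_*-N$, the functions $S$, $N$ and $g$ stay between positive constants. So does $v=x_1/x_2$, because $v'=g+(g+d-\mu)v-Lv^2$. Thus $(x_1,x_2)$ stays in a compact subset of the open quadrant.

\emph{Step 3: convergence of the profile.} Cut $[0,t]$ into $\lfloor t\rfloor$ equal intervals. The matrix $\Pi^t$ is the convolution product of the corresponding matrices for these intervals. Each entry of each factor has bounded mass. Keeping only the lineages with one or two transitions, we see that each entry dominates a fixed multiple of the uniform law $\mathcal U$ on $[\frac13,\frac23]$.

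Expand the matrix product, and split each entry into a fixed fraction of its mass times $\mathcal U$ and a positive remainder. After normalisation, $\Pi^t_{ij}$ is then a mixture of probability measures having $\mathcal U^{*k}$ as a convolution factor, where $k$ is binomial with parameters $\lfloor t\rfloor$ and some fixed $c>0$. The density of $\mathcal U^{*k}$ is unimodal and its maximum tends to $0$ as $k\to\infty$. So $\Pi^t_{ij}*(\delta_h-\delta_0)\to0$ in total variation, for each $h>0$.

By Step 1, $(T_0(h)-1)f_i(t)\to0$. Since $K-R=L\int_0^\infty e^{-\mu h}(T_0(h)-1)\,dh$, we get $(K-R)f_i(t)\to0$. Hence
\[
p-x_1Q\to0,\qquad q-x_2Q\to0,\qquad N-(\beta_px_1+\beta_qx_2)\to0.
\]

\emph{Step 4: the planar system.} Consider \eqref{eq:planar} with $g=G(\beta_px_1+\beta_qx_2)$. This is a system of the type studied in \cite{GW1}; see also \cite{BCC}. Its solutions give exact solutions $(x_1Q,x_2Q)$ of \eqref{eq:main}--\eqref{eq:feedback}. By Step 2, its forward orbits are relatively compact in the open quadrant. It has a single equilibrium $x^*$ there. With $k_*=-G'(N_*)x_2^*>0$, the Jacobian at $x^*$ has
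\[
\det=k_*\big(\beta_q(L-\mu)+\beta_pd\big)>0,\qquad\operatorname{tr}=-\mu-RG_*+(\beta_q-\beta_p)k_*.
\]
The vector field divided by $x_1x_2$ has divergence $-G/x_1^2-L/x_2^2+(\beta_p-\beta_q)G'/x_1$.

If $\beta_p\ge\beta_q$, then $x^*$ is asymptotically stable and Dulac's criterion excludes periodic orbits. By the Poincar\'e--Bendixson theorem, $x^*$ attracts the open quadrant, and hence attracts its compact subsets uniformly. For a general solution, Step 3 shows that \eqref{eq:planar} is asymptotically autonomous. Its $\omega$-limit set is a compact invariant set of the planar system \cite{Ma}, so it equals $\{x^*\}$. This proves (i).

In case (ii), $x^*$ does not depend on $n$, and $k_*=nG_*x_2^*/2$. So $x^*$ is a source for large $n$, and the Poincar\'e--Bendixson theorem gives a periodic orbit.
\end{proof}

\section{Application to the Model Structured by Age and Molecular Content}\label{sec:appli}

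We return to \eqref{eq:pde}, with any number of molecular variables. Let $X(a,y)$ be the flow of $\Gamma$, with $X(0,y)=y$, and let $\Omega$ be the set of contents at birth. We label a cell by its age $a$ and its content at birth $y$, and we absorb the Jacobian of $X$ into the densities. Then $Z=\R_+\times\Omega$ and
\[
\cA f=-\partial_af-(B+d_1+L)f,\qquad D(\cA)=\{f\in W^{1,1}(\R_+;L^1(\Omega)):f(0)=\cB f\},
\]
where $\cB:L^1(Z)\to L^1(\Omega)$ is the birth operator. We suppose that $d_1>0$ and that $B$ and $L$ are bounded. Then $\cB$ is positive and bounded. The method of characteristics reduces the evolution to a Volterra equation for the birth flux, and shows that $\cA$ generates a positive $C_0$-semigroup.

For $\operatorname{Re}\theta\ge0$ define
\[
D_\theta h(a,y)=h(y)\,e^{-\int_0^a(B+d_1+\theta L)},\qquad J_\theta f(a,y)=\int_0^af(s,y)\,e^{-\int_s^a(B+d_1+\theta L)}\,ds,
\]
where the integrals in the exponents are taken along the characteristic. The operator $\cG_\theta=\cB D_\theta$ on $L^1(\Omega)$ is the mother-to-daughter operator of \cite{Do}, with the eigenvalue replaced by the function $d_1+\theta L$.

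\begin{theorem}\label{th:appli}
Suppose that $\cG_0$ is irreducible, that one of its powers is weakly compact, and that
\begin{equation}\label{eq:range}
r(\cG_1)<1<r(\cG_0).
\end{equation}
Then $r(\cG_{\theta_*})=1$ for a unique $\theta_*\in(0,1)$. The semigroup $T$ decays exponentially, and {\rm(H4)} holds with $R=1/(1-\theta_*)$. A datum is viable if and only if $\cB J_{\theta_*}(p^0+q^0)\ne0$, that is, if some of its cells are able to divide. For weights and feedback as in parts \ref{sec:growth} and \ref{sec:homeo}, Theorems \ref{th:growth}, \ref{th:richards}, \ref{th:homeo} and, for constant $L$, \ref{th:const} apply to all such data.
\end{theorem}

\begin{proof}
Let $\cA_\theta=\cA+(1-\theta)L$. Integration along characteristics shows that $\cA_\theta$ is invertible whenever $1-\cG_\theta$ is, with
\begin{equation}\label{eq:res}
(-\cA_\theta)^{-1}=J_\theta+D_\theta(1-\cG_\theta)^{-1}\cB J_\theta.
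\end{equation}
Take $\theta=1$ and replace $d_1$ by $d_1+\lambda$, $\lambda\ge0$. By \eqref{eq:range}, $[0,\infty)$ lies in the resolvent set of $\cA$. So $T$ decays exponentially, by the facts from \cite{EN} recalled above.

For $\theta\in[0,1]$ we have $0\le\cG_\theta\le\cG_0$. By uniform integrability a power of $\cG_\theta$ is weakly compact, and by the Dunford--Pettis theorem the square of that power is compact. The operator $\cG_\theta$ is irreducible, because $D_\theta h$ and $D_0h$ have the same support. We use the Krein--Rutman--de Pagter theorem \cite[Section 4.2]{MN}: the spectral radius of an irreducible positive operator with a compact power is positive, and is an isolated, algebraically simple eigenvalue, with direct and adjoint eigenvectors $h$ and $h^*$ that are positive almost everywhere.

By perturbation theory for simple eigenvalues, $r(\cG_\theta)$ is continuous on $[0,1]$ and analytic on $(0,1)$. With $\la h^*,h\ra=1$ and $\ell(a,y)=\int_0^aL$, its derivative is $-\la h^*,\cB(\ell D_\theta h)\ra$. If this vanished, $\cB$ would annihilate all functions supported in $\{\ell>0\}$. We would then have $\cG_0=\cG_1$, contrary to \eqref{eq:range}. So the derivative is negative, which gives the unique $\theta_*$. It also shows that $(1-\cG_\theta)^{-1}$ has a simple pole at $\theta_*$, whose residue is a nonzero multiple of $\la h^*,\cdot\ra h$.

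Since $-\cA_\theta=(1-(1-\theta)K)(-\cA)$, we have
\[
\big(1-(1-\theta)K\big)^{-1}=1+(1-\theta)L(-\cA_\theta)^{-1}.
\]
By \eqref{eq:res}, $K$ has no spectrum in $(R,\infty)$. Its resolvent has a simple pole at $R$, whose residue is a nonzero multiple of the rank-one operator $f\mapsto\la h^*,\cB J_{\theta_*}f\ra\,LD_{\theta_*}h$. As $K$ is positive, $r(K)$ belongs to its spectrum, so $R=r(K)$. This proves (H4) and identifies $\Psi$. Finally, $S(0)=\la\Psi,q^0+Rp^0\ra$.
\end{proof}

\noindent{\bf Bounded repartition.} Under the assumptions of \cite[Theorem 2.3]{Do}, we have $\Omega=(0,x_M)$, $b$ is bounded, and $\int b(a,x,X(a,y))\,da>0$. The kernel of $\cG_0$ is then positive and at most $2\|b\|_\infty/d_1$. So $\cG_0$ is irreducible and weakly compact.

\medskip
\noindent{\bf Equal mitosis.} Take $\Omega=(0,x_M/2)$, and suppose that $\Gamma$ is $C^1$ with $\Gamma(a,0)=0$. Suppose that each characteristic from $(0,x_M/2]$ increases to $x_M$ with positive speed. Let $B$ be continuous, zero at $x=0$ and positive for $0<x<x_M$. The kernel of $\cG_0$ is then positive for $x>y/2$, which gives irreducibility. By Scheff\'e's lemma it is a continuous function of $y\in[0,x_M/2]$ with values in $L^1(\Omega)$, which gives compactness.

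\bigskip
\noindent{\bf Discussion.} Let $L$ be constant, and let $\lambda_0$ be the Malthus exponent of the division model without death or quiescence. Then $d_1+\theta_*L=\lambda_0$. Condition \eqref{eq:range} reads $d_1<\lambda_0<d_1+L$, which is the range of \cite[Proposition 4.7]{Do}. For $d=\alpha_2=0$, and with $\theta$ again the constant of the Hill function, every viable solution satisfies
\[
N(t)\sim\theta\Big(\frac{n\alpha_1(\lambda_0-d_1)}{L+d_1-\lambda_0}\,t\Big)^{1/n},\qquad\frac{\|p(t)\|}{\|p(t)\|+\|q(t)\|}\sim\frac1{n(\lambda_0-d_1)\,t}.
\]
The conclusion of \cite{Do} suggests a proliferating fraction of order $t^{-n}$. The order is $t^{-1}$ for every $n$.

For non-constant $L$, the threshold $d_0$ of Theorem \ref{th:homeo} must depend on $G$, even when $\phi^*=\psi^*=1$. Suppose that $BL=0$, so that cells become quiescent only while they cannot divide, and that $0<d<d_1$. Let $\mathcal M$ be the generator of \eqref{eq:main} with $g=G_*$. Let $\mathcal H(\lambda)$ be the sum of the integrals of the two components of $(\lambda-\mathcal M)^{-1}(q_*,-q_*)$. A large $\lambda>0$ is an eigenvalue of the linearised problem exactly when $G'(N_*)\mathcal H(\lambda)=1$. The total integral of $\mathcal M(p,q)$ is $\int(B-d_1)p-d\int q$, and $Bq_*=0$. Hence
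\[
\lambda^2\mathcal H(\lambda)\longrightarrow(d-d_1)\|q_*\|<0\qquad\text{as }\lambda\to\infty.
\]
For $G=2G_*/(1+N^n)$, the steady state does not depend on $n$ and $G'(N_*)=-nG_*/2$. So it is linearly unstable for all large $n$, however small $d$ is.

\bigskip
\noindent{\bf Conclusion.} The growth curve of a population regulated through quiescence depends on the cell cycle through the single number $R$. The exponent $1/n$ comes from the feedback alone, and the leading term does not depend on the weights $\phi^*$ and $\psi^*$. The law holds even when the linear eigenproblem has no solution.

The two structural conditions are sharp up to their borderline cases. If $T$ has a positive growth bound, some solutions grow exponentially, since $p\ge T(t)p^0$. If $r(K)<1$, all solutions are bounded, since \eqref{eq:gen} gives $u_l\le K^lu^0$. We have not treated the borderline cases, nor the global dynamics for non-constant $L$ and $d\ge d_0$.

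\end{document}
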